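# The optimal order in the agile set theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elbracht, Kneip and Teegen proved that every graph with a sufficiently large agile set contains $K_{2,k}$ or a regular strip of length $k$ as a minor. Their proof gives no explicit bound. We show that the threshold is $\Theta(k^2)$. More generally, an agile set of size $10^4k(k+\ell)$ forces $K_{2,k}$ or a regular strip of length $\ell$, and this is optimal up to a constant factor whenever $\ell\ge k\ge 5$. We also show that the size of a 3-agile set needed to force $K_{2,k}$ is $\Theta(k)$, improving a cubic bound.

## 1. Introduction

All graphs are finite and simple. A vertex set is *connected* if it induces a connected subgraph. A set $X\subseteq V(G)$ is *$m$-agile* if, for every partition of $X$ into at most $m$ parts, the parts are contained in pairwise disjoint connected sets. *Agile* means 2-agile.

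The *regular strip* $R_\ell$ has vertices $v_i,w_i$ for $1\le i\le \ell$, and all four edges between $\{v_i,w_i\}$ and $\{v_{i+1},w_{i+1}\}$ for each $i<\ell$. Let $f(k,\ell)$ be the least $n$ such that every graph with an agile set of size at least $n$ has a $K_{2,k}$ or an $R_\ell$ minor.

### Previous results

Weißauer introduced agile sets and asked whether a large one forces a $K_{2,k}$ minor (see [2]). Elbracht, Kneip and Teegen [2] showed that strips are counterexamples for $k\ge5$. Their main theorem is that $f(k,k)$ is finite.

They give no explicit bound. Their proof rests on Ding's structure theorem for $K_{2,k}$-minor-free graphs [1], which is proved by Ramsey arguments. To our knowledge, neither a polynomial upper bound nor a superlinear lower bound on $f(k,k)$ has appeared.

They also showed that a large 3-agile set forces a $K_{2,k}$ minor. That proof uses a set of size greater than $9k^3$.

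### New results

We determine the order of magnitude of both thresholds.

**Theorem 1.** *For $k\ge3$ and $\ell\ge2$,*
$$f(k,\ell)\le 10^4\,k(k+\ell).$$
*For $k\ge5$ and $\ell\ge4$,*
$$f(k,\ell)>\left\lfloor\frac{k-1}{2}\right\rfloor\left\lfloor\frac{\ell-2}{2}\right\rfloor .$$
*Hence $f(k,\ell)=\Theta(k\ell)$ uniformly for $\ell\ge k\ge5$. In particular, $f(k,k)=\Theta(k^2)$.*

**Theorem 2.** *For $k\ge3$, every graph with a 3-agile set of size at least $44k$ has a $K_{2,k}$ minor.*

The graph $K_{k+1}$ shows that Theorem 2 is optimal up to the constant.

The upper bound in Theorem 1 comes from the following statement about a single partition into two connected sets.

**Theorem 3.** *Let $k\ge3$ and $\ell\ge2$. Suppose $V(G)$ is partitioned into two connected sets, and $M$ is a matching of edges between them. Suppose some component of $G-V(M)$ is adjacent to an end of every edge of $M$. If*
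$$|M|\ge 1250k^2+1000k\ell,$$
*then $G$ has a $K_{2,k}$ or an $R_\ell$ minor.*

We have not optimised the constants. The only non-elementary result we use is the following theorem of Tardos [4]; see also Kaiser [3].

**Tardos's theorem.** *Let $L_1,L_2$ be disjoint finite linearly ordered sets. Let $\mathcal F$ be a family of sets $I_1\cup I_2$, where $I_i$ is a nonempty interval of $L_i$. If $\mathcal F$ has no $\nu+1$ pairwise disjoint members, then some set of at most $2\nu$ points meets every member of $\mathcal F$.*

To prove Theorem 3 we study two trees joined by edges. An exchange argument, modelled on symmetric exchange for spanning trees, bounds the number of disjoint places where the trees can be rerouted to gain a leaf. Tardos's theorem then cuts the trees into $O(k)$ paths such that the edges between any two paths are almost monotone. The monotonicity condition is the one in Ding's definition of a strip, and Ding [1, Section 4] analyses two paths joined by many edges qualitatively. We use no results from [1] or [2].

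### Elementary facts

We write $T[x,y]$ for the path from $x$ to $y$ in a tree $T$.

In a connected graph, disjoint nonempty connected sets can be enlarged to a partition of the vertex set into connected sets. An agile set lies in a single component, so we may always take the graph to be connected.

A tree with $\lambda\ge2$ leaves can be partitioned into at most $\lambda$ vertex-disjoint paths. It has fewer than $2\lambda$ vertices of degree other than two, and deleting these leaves fewer than $2\lambda$ paths.

We also use the following observation.

**(L)** *Let $k\ge3$, and let $G$ have no $K_{2,k}$ minor. If $T\subseteq G$ is a tree and $Q$ is a connected set disjoint from $T$, then fewer than $k$ leaves of $T$ have a neighbour in $Q$.*

Indeed, $k$ such leaves, the rest of $T$, and $Q$ would be the branch sets of a $K_{2,k}$ minor.

## 2. From agile sets to matchings

**Lemma 4.** *Let $k\ge3$ and $r\ge2$. Let $G$ be a connected graph with no $K_{2,k}$ minor, and let $X$ be an agile set of size $n\ge2$. Then there are pairwise disjoint connected sets $Q,S_1,\dots,S_p$, with*
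$$p\ge \frac{n/4-(r-1)k}{r},$$
*such that each $S_i$ has a neighbour in $Q$ and contains at least $r$ vertices of $X$.*

**Proof.** Let $T$ be a spanning tree of $G$. Choose $\lfloor n/2\rfloor$ disjoint pairs from $X$ with minimum total distance in $T$. The paths in $T$ joining these pairs are edge-disjoint: if two shared an edge, pairing their ends on each side of that edge would reduce the total distance.

By agility, there is a partition $V(G)=P\cup Q$ into connected sets that separates every chosen pair. Delete from $T$ all edges between $P$ and $Q$, and call the resulting components *pieces*. Every piece in $P$ has a neighbour in $Q$, and vice versa.

Contracting the pieces turns $T$ into a tree $T'$. Our paths become edge-disjoint paths of positive length in $T'$. Form a multigraph on the pieces that meet $X$, with one edge joining the ends of each of these paths. This multigraph is a forest, since a cycle in it would give a nonempty set of edges of $T'$ in which every degree is even. It has $\lfloor n/2\rfloor$ edges, so more than $n/2$ pieces meet $X$. By symmetry, assume that more than $n/4$ of these lie in $P$.

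In $G$, contract each piece that lies in $P$ and meets $X$ to a *marked* vertex. Within the image of $P$, take a minimal tree containing all marked vertices. Its leaves are marked and hence adjacent to $Q$. By (L), it can be partitioned into fewer than $k$ paths.

A path with $j$ marked vertices contains $\lfloor j/r\rfloor\ge(j-r+1)/r$ disjoint subpaths with $r$ marked vertices each. Collect these subpaths from all the paths and undo the contractions. This gives the sets $S_i$. ∎

**Proof of the upper bound in Theorem 1, assuming Theorem 3.** Let $G$ be connected, with no $K_{2,k}$ minor and with an agile set of size $n\ge10^4k(k+\ell)$. Apply Lemma 4 with $r=2$. Then
$$p\ge n/8-k/2\ge1250k^2+1000k\ell.$$
By agility, $V(G)$ has a partition into two connected sets that both meet every $S_i$. Choose an edge $e_i$ of $G[S_i]$ between the two parts, and let $M=\{e_1,\dots,e_p\}$.

For each $i$, take a shortest path in $G[Q\cup S_i]$ from $Q$ to the set of ends of $e_i$. Adding the interiors of these paths to $Q$ gives a connected set that avoids $V(M)$ and is adjacent to an end of every $e_i$. Theorem 3 now gives an $R_\ell$ minor. ∎

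**Proof of Theorem 2.** Suppose $G$ is a connected counterexample. Lemma 4 with $r=3$ gives $p\ge3k$. By 3-agility, we can colour $V(G)$ with three colours so that each colour class is connected and each $S_i$ contains all three colours.

Some monochromatic component of $G[S_i]$ is adjacent to both other colours. Otherwise, starting from two adjacent components and moving through the connected graph $G[S_i]$, we would see only their two colours.

Choose one such component for each $i$. At least $k$ of them have the same colour. Together with the other two colour classes, they form a $K_{2,k}$ minor, a contradiction. ∎

## 3. A switching lemma

Throughout this section, $k\ge3$ and $H$ is a graph with no $K_{2,k}$ minor. It consists of two disjoint trees $A,B$ and some edges between them, called *rungs*. Each tree has at least two vertices and fewer than $k$ leaves.

A *thread* of $A$ is a component of the subgraph of $A$ induced by the vertices that have degree two in $A$. Threads of $B$ are defined in the same way. Altogether there are fewer than $4k$ threads, and fewer than $4k$ vertices lie in no thread.

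A *box* is a pair $D=(\alpha,\beta)$, where $\alpha$ is a subpath of a thread of $A$ and $\beta$ is a subpath of a thread of $B$. These are its *$A$-side* and *$B$-side*. We also regard $D$ as the vertex set $V(\alpha)\cup V(\beta)$. The *rungs of $D$* are the rungs with both ends in $D$.

Orient $\alpha$ and $\beta$. Two vertex-disjoint rungs of $D$ are *parallel* if their ends occur in the same order on both sides, and *crossing* otherwise. Such a pair is *wide* if its two ends on $\alpha$ are nonadjacent or its two ends on $\beta$ are nonadjacent. The box is

- *flexible* if it has both a parallel pair and a crossing pair;
- *rich* if it has both a wide parallel pair and a wide crossing pair.

Reversing one side interchanges parallel and crossing pairs, so these two properties do not depend on the orientations.

**Lemma 5.** *Let $D=(\alpha,\beta)$ be flexible, and match the ends of $\alpha$ with the ends of $\beta$ in either of the two possible ways. Then $H[D]$ contains two disjoint paths joining the matched ends. If $D$ is rich, they can be chosen so that $H[D]$ contains a nonempty path $W$, disjoint from both, with one end adjacent to the first path and the other end adjacent to the second. The path $W$ may be a single vertex.*

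**Proof.** Orient the sides so that their first vertices are matched. Take a parallel pair $ab,a'b'$, with $a<a'$ on $\alpha$ and $b<b'$ on $\beta$. One path consists of $ab$ and the initial segments ending at $a$ and $b$. The other consists of $a'b'$ and the final segments starting at $a'$ and $b'$.

If $D$ is rich, choose the pair to be wide. Then $\alpha[a,a']$ or $\beta[b,b']$ has nonempty interior, and we take that interior as $W$. ∎

Let $\mathcal D$ be a family of pairwise disjoint flexible boxes. Two members are *$A$-neighbours* if their $A$-sides lie on the same thread and no other member's $A$-side lies between them. The possibly empty set of vertices between these two sides is their *$A$-gap*. Define *$B$-neighbours* and *$B$-gaps* similarly. Two members are *twins* if they are both $A$-neighbours and $B$-neighbours.

**Lemma 6 (switching lemma).** *Fewer than $25k$ members of $\mathcal D$ are rich or have no twin.*

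**Proof.** Call a member *inner* if it has two $A$-neighbours and two $B$-neighbours. Every other member is first or last on some thread, so fewer than $8k$ members are not inner. Suppose for a contradiction that at least $17k$ inner members are rich or have no twin.

The neighbour relation defines a graph on $\mathcal D$ of maximum degree at most four. Its balls of radius two have at most $17$ members. We can therefore greedily select $k$ inner members, each rich or without a twin, at pairwise distance at least three.

The *zone* of a selected box is the union of that box, its neighbours, and the four gaps next to it. The $k$ zones are pairwise disjoint.

We process the zones one at a time, maintaining disjoint trees $A',B'\subseteq H$. Initially $A'=A$ and $B'=B$. Each step will have two properties:

1. It adds to or deletes from the trees only vertices in the current zone and edges with both ends in that zone.
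2. It produces a leaf of $A'$ adjacent in $H$ to a vertex of $B'$, with both vertices in that zone.

By property 1, later steps preserve this leaf and its neighbour. After $k$ steps we therefore contradict (L). Property 1 also ensures that, when we reach a zone, each of its vertices still lies in its original tree and has its original two incident tree edges.

Let $D=(\alpha,\beta)$ be the selected box of the current zone.

**Case 1: $D$ has a twin $D'$.** Then $D$ is rich. Let $A[a,a']$ and $B[b,b']$ be the smallest paths containing the respective sides of both boxes, with $a,b\in D$. Call $a,a',b,b'$ the *outer* ends of the four sides, and call the other ends *inner*.

In each of $D$ and $D'$, use Lemma 5 to join the outer end of each side to the inner end of the other side. Continuing across the gaps gives an $a$–$a'$ path through the $B$-gap and a disjoint $b$–$b'$ path through the $A$-gap.

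Substitute these paths for $A[a,a']$ in $A'$ and $B[b,b']$ in $B'$. The vertices of the old paths had tree degree two, and the new paths use only vertices of the old paths. So we again have two disjoint trees.

Since $D$ is rich, we can choose the routing in $D$ to leave an unused path $W$ as in Lemma 5. Attach $W$ to $A'$ at the appropriate end. Its other end is then a leaf of $A'$ adjacent to a vertex of $B'$ in $D$.

**Case 2: $D$ has no twin.** Let $a_1,a_2$ be the ends of $\alpha$, and let $b_1,b_2$ be the ends of $\beta$. Let $E_i$ be the $A$-neighbour of $D$ beyond $a_i$, and let $F_j$ be its $B$-neighbour beyond $b_j$. The four boxes $E_1,E_2,F_1,F_2$ are distinct.

Choose a rung $p_ip_i'$ of $E_i$ whose end $p_i\in A$ is as close to $\alpha$ in $A$ as possible. Let $p_i^+$ be the next vertex of $A$ after $p_i$, moving away from $\alpha$. Since $E_i$ has two disjoint rungs, $p_i^+\in E_i$. Similarly, choose a rung $q_jq_j'$ of $F_j$ whose end $q_j\in B$ is closest to $\beta$, and let $q_j^+\in F_j$ be the next vertex away from $\beta$.

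Deleting the vertices of $A[p_1,p_2]$ splits $A'$ into two trees $A_1,A_2$, with $p_i^+\in A_i$. Deleting the vertices of $B[q_1,q_2]$ splits $B'$ into two trees $B_1,B_2$, with $q_j^+\in B_j$. As the four neighbouring boxes are distinct, no $p_i'$ or $q_j'$ is deleted. Define maps $\varphi,\psi:\{1,2\}\to\{1,2\}$ by
$$p_i'\in B_{\varphi(i)},\qquad q_j'\in A_{\psi(j)}.$$

Suppose first that both maps are bijections. Reconnect $A_1$ and $A_2$ by the path $q_1'\,B[q_1,q_2]\,q_2'$. Reconnect $B_1$ and $B_2$ by the path $p_1'\,A[p_1,p_2]\,p_2'$. Put $i=1$.

Otherwise $\psi\circ\varphi$ is constant and so has a fixed point $i$. Put $j=\varphi(i)$, so that $\psi(j)=i$. Lemma 5 gives disjoint paths in $H[D]$, namely $P_A$ from $a_{3-i}$ to $b_j$ and $P_B$ from $b_{3-j}$ to $a_i$. Reconnect $A_{3-i}$ to $A_i$ by the path
$$A[p_{3-i}^+,a_{3-i}]\;\cup\;P_A\;\cup\;B[b_j,q_j]\;\cup\;q_jq_j',$$
and reconnect $B_{3-j}$ to $B_j$ by the path
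$$B[q_{3-j}^+,b_{3-j}]\;\cup\;P_B\;\cup\;A[a_i,p_i]\;\cup\;p_ip_i'.$$

In both situations the two reconnecting paths are disjoint, lie in the zone, and have all their internal vertices among the deleted vertices. Hence we obtain two disjoint trees, and property 1 holds.

The vertex $p_i^+$ has lost its tree edge to $p_i$. It has gained no edge, because it lies in $E_i$ and so differs from $q_1'$, $q_2'$ and $p_{3-i}^+$. Thus it is a leaf of the new $A'$, and its neighbour $p_i$ lies in the new $B'$. This gives property 2. ∎

## 4. Proof of Theorem 3

Suppose $G$ and $M$ satisfy the hypotheses, but $G$ has neither minor.

### Step 1: Passing to two trees

Take a spanning tree of the given component of $G-V(M)$. For each $e\in M$, add one edge from this component to an end of $e$. The result is a tree $T_0$.

The edges of $T_0$ inside either part of the given partition form a forest. Extend these two forests to spanning trees $A,B$ of the parts. Let $H$ consist of $A$, $B$ and all edges of $G$ between them. Since $T_0\subseteq H$, we have:

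**(∗)** *Any two edges of $M$ are joined by a path in $H$ that meets no other edge of $M$.*

Repeatedly delete leaves of $A$ or $B$ that are incident with no rung. Such a vertex has degree one in $H$ and is not in $V(M)$, so (∗) is preserved. When this process stops, (L) shows that each tree has fewer than $k$ leaves. We are now in the setting of Section 3.

### Step 2: Cutting the trees into legs

By Lemma 6, there are no $25k$ pairwise disjoint rich boxes. List the threads of $A$ one after another to form a linearly ordered set, and do the same for $B$. Tardos's theorem gives a set $Z$ of at most $50k$ thread vertices meeting every rich box.

Delete $Z$ from the threads, and call the resulting paths *legs*. There are at most $54k$ legs, and at most $54k$ vertices of $H$ lie in no leg. By symmetry, assume that $B$ has at most $27k$ legs.

A *cell* is a box whose sides are both legs. No cell is rich. For each cell separately, we can therefore fix orientations of its sides so that:

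**(∗∗)** *If two rungs of the cell cross, then their ends are adjacent on both sides.*

**Claim 1.** *For each leg $\beta$ of $B$, at most $2k-2$ pairwise disjoint subpaths of $A$ can each send a rung to $\beta$ and a rung to $B-\beta$. The same holds with $A$ and $B$ interchanged.*

*Proof.* The forest $B-\beta$ has exactly two components. Among $2k-1$ such subpaths, $k$ would be adjacent to the same component. These $k$ subpaths, that component and $\beta$ would form a $K_{2,k}$ minor. ∎

Consider the cells $(\alpha,\beta)$ that have a rung. By Claim 1, in at most $(2k-2)\cdot27k$ of them the leg $\alpha$ also sends a rung to $B-\beta$. Each remaining one is determined by $\alpha$. So the number of cells with a rung is at most
$$(2k-2)\cdot27k+54k=54k^2. \tag{1}$$

### Step 3: Patches

In each cell $(\alpha,\beta)$, list the rungs that belong to $M$ as $e_1,e_2,\dots$, where $e_i=a_ib_i$ and $a_1<a_2<\cdots$ on $\alpha$. If $j\ge i+2$, then $a_i$ and $a_j$ are nonadjacent. Thus (∗∗) gives
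$$b_i<b_j\qquad\text{whenever }j\ge i+2. \tag{2}$$

Divide the list into consecutive groups of eight, leaving at most seven edges over. To the group $e_{s+1},\dots,e_{s+8}$ assign the box
$$\bigl(\alpha[a_{s+1},a_{s+7}],\ \beta[b_{s+1},b_{s+7}]\bigr),$$
which we call a *patch*. By (2), the patches of one cell are pairwise disjoint and occur in the same order on both sides.

A patch is *leaky* if some rung joins one of its vertices to a vertex outside its cell. Otherwise it is *sealed*.

Charge a leaky patch in the cell $(\alpha,\beta)$ to $\beta$ if its $A$-side sends a rung to $B-\beta$, and to $\alpha$ otherwise. The patches charged to a leg of $B$ have pairwise disjoint $A$-sides, and those charged to a leg of $A$ have pairwise disjoint $B$-sides. By Claim 1, each leg is charged at most $2k-2$ times. Hence the number of leaky patches is at most
$$(2k-2)\cdot54k=108k^2-108k. \tag{3}$$

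**Claim 2.** *The sealed patches are pairwise disjoint and flexible.*

*Proof.* Suppose two sealed patches meet, say in their $A$-sides. They belong to different cells $(\alpha,\beta)$ and $(\alpha,\beta')$. Of two intersecting subpaths of $\alpha$, one contains an end of the other. Every end of a side of a patch is incident with a rung of that patch. So one of the two patches sends a rung outside its cell, a contradiction. The argument for $B$-sides is the same.

Now take a sealed patch $D$ in the cell $(\alpha,\beta)$, and renumber its group as $e_1,\dots,e_8$. By (2), $b_1<b_3<b_5<b_7$. Thus $e_3$ and $e_5$ are parallel rungs of $D$. It remains to find a crossing pair.

Let $I\subseteq D$ be the union of the interiors of $\alpha[a_3,a_5]$ and $\beta[b_3,b_5]$. Then $a_4\in I$ and $a_1\notin I$. By (∗), using $e_4$ and $e_1$ if necessary, there is a path from $a_4$ to $a_1$ that avoids $a_3,b_3,a_5,b_5$. Let $g$ be the first edge on which it leaves $I$.

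Every tree neighbour of a vertex of $I$ lies in $I\cup\{a_3,b_3,a_5,b_5\}$, so $g$ is a rung. Since $D$ is sealed, $g$ is a rung of the cell. One end of $g$ lies strictly between $e_3$ and $e_5$, and the other lies strictly before $e_3$ or strictly after $e_5$. Hence $g$ crosses $e_3$ or $e_5$.

By (∗∗), the ends of $g$ are adjacent on their sides to the ends of that rung. As $a_3,a_5,b_3,b_5$ are internal vertices of the sides of $D$, both ends of $g$ lie in $D$. So $D$ has a crossing pair. ∎

### Step 4: Counting sealed patches

**Claim 3.** *Each cell contains at most $\ell-2$ sealed patches.*

*Proof.* Otherwise, by Claim 2, some cell $(\alpha,\beta)$ has rungs $x_iy_i'$ and $x_i'y_i$ for $1\le i\le\ell-1$, with
$$x_1<x_1'<x_2<x_2'<\cdots\ \text{ on }\alpha,\qquad y_1<y_1'<y_2<y_2'<\cdots\ \text{ on }\beta.$$
Put $x_\ell=x_{\ell-1}'$ and $y_\ell=y_{\ell-1}'$. Define $V_1=\{x_1\}$ and $W_1=\{y_1\}$, and for $1\le i<\ell$ define
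$$V_{i+1}=V(\alpha[x_i,x_{i+1}])\setminus\{x_i\},\qquad W_{i+1}=V(\beta[y_i,y_{i+1}])\setminus\{y_i\}.$$
These sets are disjoint and connected. Tree edges join $V_i$ to $V_{i+1}$ and $W_i$ to $W_{i+1}$. The rung $x_iy_i'$ joins $V_i$ to $W_{i+1}$, and the rung $x_i'y_i$ joins $V_{i+1}$ to $W_i$. This is an $R_\ell$ minor, a contradiction. ∎

**Claim 4.** *Fewer than $125k$ cells contain a sealed patch.*

*Proof.* Choose one sealed patch from each such cell. By Claim 2, Lemma 6 applies to this family. So fewer than $25k$ of its members have no twin.

Two twins belong to different cells, so their $A$-sides or their $B$-sides lie in different legs of the same thread. The corresponding gap contains a vertex of $Z$. Distinct gaps are disjoint, so there are at most $|Z|\le50k$ pairs of twins. Thus at most $100k$ members have a twin. ∎

By Claims 3 and 4, there are at most $125k\ell$ sealed patches.

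Every edge of $M$ has an end in no leg, is left over in its cell, or belongs to the group of a patch. Using (1) and (3), we obtain
$$
\begin{aligned}
|M|&\le54k+7\cdot54k^2+8\,(108k^2-108k)+8\cdot125k\ell\\
&=1242k^2-810k+1000k\ell .
\end{aligned}
$$
This contradicts $|M|\ge1250k^2+1000k\ell$. Theorem 3 follows, and with it the upper bound in Theorem 1. ∎

## 5. The lower bound

Let $k\ge5$ and $\ell\ge4$, and put
$$t=\left\lfloor\frac{k-1}{2}\right\rfloor\ge2,\qquad h=\left\lfloor\frac{\ell-2}{2}\right\rfloor\ge1.$$
Let $T$ be the tree formed by $t$ paths of $h$ edges each, sharing one common end $c$. Construct $G$ by replacing each node $u$ of $T$ with a pair $L_u$ of nonadjacent vertices, and each edge $uv$ with all four edges between $L_u$ and $L_v$. Let $X$ contain one vertex from each pair, so that $|X|=th+1$.

**The set $X$ is agile.** Given a 2-colouring of $X$, give the other vertex of each pair the opposite colour. Each colour class then induces a copy of $T$.

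**The graph $G$ has no $K_{2,k}$ minor.** We adapt the argument used for a single strip in [2]. Suppose there is such a minor. By absorbing paths into one of the two branch sets of degree $k$, we may assume that the other $k$ branch sets are single vertices. Thus we have disjoint connected sets $C_1,C_2$ and a set $Y$ of $k$ further vertices, each adjacent to both $C_1$ and $C_2$.

Since $k>2t$, more than $t$ nodes $u$ satisfy $L_u\cap Y\ne\emptyset$. The minimal subtree of $T$ containing these nodes has at most $t$ leaves. Hence one of these nodes, say $v$, lies in the interior of the path between two others, say $u$ and $w$.

The pair $L_v$ separates $L_u$ from $L_w$ in $G$. Each $C_i$ is connected and adjacent both to a vertex of $L_u$ and to a vertex of $L_w$, so each $C_i$ meets $L_v$. The two-element set $L_v$ therefore meets the three disjoint sets $C_1,C_2,Y$, which is impossible.

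**The graph $G$ has no $R_\ell$ minor.** A cycle of $G$ meets at most two components of $G-L_c$, so it lies in a copy of $R_{2h+1}$. That graph is bipartite with a class of size $2h$. Thus every cycle of $G$, and of every minor of $G$, has length at most $4h$. But $R_\ell$ contains the cycle
$$v_1v_2\cdots v_\ell\,w_{\ell-1}\cdots w_2\,v_1,$$
whose length is $2\ell-2\ge4h+2$.

Therefore $f(k,\ell)>th$. This completes the proof of Theorem 1. ∎

Our bounds do not determine the order of $f(k,\ell)$ when $\ell=o(k)$. We leave open whether $f(k,\ell)=O(k\ell)$ also holds in that range.
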